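\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\TT}{\mathbf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}

\begin{document}

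\title[A Weyl law for the whole spectrum]{A Weyl law for the whole spectrum of singular Berezin--Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the eigenvalues, at all scales at once, of a Berezin--Toeplitz operator whose multiplier is a measure on a submanifold of $\C^N$. The number of normalized eigenvalues above $e^{-E}$ is the phase space volume of a sublevel set of a single function, defined by a plurisubharmonic obstacle problem. The relative error is $O(\sqrt{\log E/E})$, uniformly in the semiclassical parameter $k$. For generic submanifolds, which include the co-isotropic ones, no relation between $E$ and $k$ is required. Real-analytic isotropic submanifolds, and generic submanifolds of compact K\"ahler manifolds, are treated for $E$ up to a multiple of $k$. We deduce an explicit Szeg\H o law for $1\ll E\ll k$ and, for fixed $k$, the extension to several variables of the capacity asymptotics of Filonov and Pushnitski.
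\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

For $k\ge1$ let
\[
\B_k=\{\psi=fe^{-k|z|^2/2}\in L^2(\C^N,dL)\;;\ f\text{ entire}\}
\]
be the Bargmann space, where $dL$ is Lebesgue measure. A finite positive measure $\mu$ with compact support $K$ defines a positive trace class operator $T_\mu$ on $\B_k$ by
\[
\ip{T_\mu\psi}{\psi}=\int|\psi|^2\,d\mu .
\]
If $\mu=b\,dL$ this is an ordinary Berezin--Toeplitz operator, and we write $T_b$. If $\mu=a\,d\sigma$, where $d\sigma$ is the volume of a $d$-dimensional submanifold $\Gamma$, it is the singular Berezin--Toeplitz operator of P\'erez-Esteva and Uribe \cite{PU}. Its norm is then of order $k^{N-d/2}$, so we set
\[
S_k=\Big(\frac\pi k\Big)^{N-d/2}T_\mu,\qquad n_k(E)=\#\{j\;;\ \lambda_j>e^{-E}\},
\]
where $\lambda_1\ge\lambda_2\ge\cdots$ are the eigenvalues of $S_k$.

After division by its trace, $S_k$ is a mixed state. If this state is written as a Gibbs state, the numbers $-\log\lambda_j$ are its energy levels, up to an additive constant. The Szeg\H o theorem of \cite{PU} gives the asymptotics of $n_k(E)$ for fixed $E$, when $\Gamma$ is isotropic or co-isotropic. It accounts for about $k^{d/2}$ eigenvalues. Its limit density is not integrable at $\lambda=0$ (unless $d=2N$), and the rest of the spectrum lies in that singularity.

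Two other ranges have been studied, by other methods. The first is $E\asymp k$, on compact manifolds and for non-pluripolar $K$. There the leading term is governed by the work of Berman and Boucksom \cite{BB}, Berndtsson \cite{Be2}, and Chen and Maclean \cite{CM}; see \cite{DMN} for rates in the theorem of \cite{BB}. For bounded multipliers Finski \cite{Fi} proved that $k^{-1}\log T_b$ is a Toeplitz operator up to $o(1)$. The second range is $k$ fixed and $E\to\infty$, which arises in the perturbation theory of Landau levels. The leading term \cite{RW,MR} does not see $K$. For $N=1$, Filonov and Pushnitski \cite{FP} found the logarithmic capacity of $K$ in a lower order term. Estimates uniform in the threshold are known for indicator functions of domains \cite{MaR}, but they give orders of magnitude and not asymptotics.

In this paper we prove one formula, with a remainder, that contains these ranges and everything between them.

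\subsection{The symbol}
Volumes will be measured in a complex submanifold $Y\supset K$ of pure dimension $p\ge1$, with Riemannian volume $dV$. We allow two cases.
\begin{itemize}
\item[(I)] $Y=\C^N$. We put $t_0=\infty$.
\item[(II)] $Y$ is a Stein, relatively compact open subset of a locally closed complex submanifold of $\C^N$. We fix $t_0>0$ so small that $Y_0=\{z\in Y\;;\ \dist(z,K)^2\le4t_0\}$ is compact.
\end{itemize}
We abbreviate plurisubharmonic to psh.

\begin{definition}
The measure $\mu$ is \emph{admissible of dimension $d$} in $Y$ if there are $\alpha>0$ and $0<r_0\le1\le C_0$ such that, for all $x\in K$ and $r\le r_0$:
\begin{itemize}
\item[(A1)] $C_0^{-1}r^d\le\mu(B(x,r))\le C_0r^d$;
\item[(A2)] if $u\le1$ is psh on $Y\cap B(x,r)$ and $u\le0$ on $K\cap B(x,r)$, then $u(z)\le C_0(|z-x|/r)^\alpha$.
\end{itemize}
\end{definition}

Let $J$ be the complex structure. A submanifold $\Gamma\subset Y$ is \emph{generic} in $Y$ if $T_x\Gamma+JT_x\Gamma=T_xY$ at each of its points.

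\begin{proposition}\label{adm}
Let $\Gamma$ be smooth, of dimension $d$ and generic in $Y$. Let $K\subset\Gamma$ be a compact domain with Lipschitz (possibly empty) boundary, and let $a$ be bounded between positive constants on $K$. Then $a\,d\sigma|_K$ is admissible of dimension $d$.
\end{proposition}

Every co-isotropic submanifold is generic in $\C^N$. So case (I) includes Lagrangians, hypersurfaces and domains. A real-analytic totally real submanifold, for instance an isotropic one, is generic in its complexification and has Stein neighborhoods there. It falls under case (II) with $p=d$. If $d<N$ it is pluripolar in $\C^N$.

\begin{definition}
Let $\V$ be the set of functions $v:Y\to[0,+\infty]$ such that $|z|^2-v$ is psh. The \emph{symbol} of $K$ is
\[
g(z)=\sup\Big\{\inf_Kv\;;\ v\in\V,\ v(z)=0\Big\},\qquad z\in Y .
\]
We put
\[
V_k(E)=\Big(\frac k\pi\Big)^p\Vol\{kg<E\},\qquad
F_k(E)=\Big(\frac k\pi\Big)^p\int_Y(E-kg)_+\,dV=\int_0^EV_k .
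\]
\end{definition}

The function $g$ does not depend on $k$, and it depends on $\mu$ only through $K$.

\subsection{The Weyl law}
Our main result is the following.

\begin{theorem}\label{main}
Let $\mu$ be admissible. There are constants $C$ and $E_0$ such that, for all $k\ge1$ and all $E$ with $E_0\le E\le t_0k$,
\begin{align}
\big|\log\det(1+e^ES_k)-F_k(E)\big|&\le C\,V_k(E)\log E,\label{det}\\
\big|n_k(E)-V_k(E)\big|&\le C\,V_k(E)\sqrt{\frac{\log E}{E}} .\label{weyl}
\end{align}
\end{theorem}

In case (I) the only condition is $E\ge E_0$. The remainder in \eqref{det} is optimal, by \S\ref{circle}. We do not know the optimal remainder in \eqref{weyl}.

When $p=N$ and $E/k$ has a positive limit, the leading term is the Bargmann space version of the known law recalled above. To our knowledge the uniformity in $E$ and $k$, the remainders as stated, and the case $p<N$ are new.

The law also holds at the level of operators. In the following sense $S_k$ is the Gibbs state of the classical Hamiltonian $kg$.

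\begin{theorem}\label{symbol}
In case (I), for $k\ge1$ and $E\ge E_0$, we have the trace norm estimates
\begin{align*}
\big\|\log(1+e^ES_k)-T_{(E-kg)_+}\big\|_1&\le C\,V_k(E)\log E,\\
\big\|\one_{(e^{-E},\infty)}(S_k)-T_{\one_{\{kg<E\}}}\big\|_1&\le C\,V_k(E)\sqrt{\log E/E}.
\end{align*}
\end{theorem}

\subsection{The Szeg\H o law at intermediate scales}
For $E\ll k$ the law becomes local and explicit. The compression of $J$ to $T_x\Gamma$ is skew-adjoint. Let $\pm i\beta_1,\dots,\pm i\beta_r$ be its non-zero eigenvalues, with $0<\beta_\ell\le1$. The number of $\beta_\ell$ equal to $1$ is $q=\dim_\C(T_x\Gamma\cap JT_x\Gamma)$. Put
\[
d'=d-2q,\qquad \Theta(x)=\prod_{\ell\,:\,\beta_\ell<1}\frac{\beta_\ell}{\artanh\beta_\ell}.
\]

\begin{theorem}\label{meso}
Assume that $\Gamma$ is smooth and generic in $\C^N$, or that it is real-analytic with $q$ constant. Let $\mu=a\,d\sigma$, where $a\ge0$ is continuous, compactly supported and not zero, and the boundary of $\{a>0\}$ in $\Gamma$ has measure zero. If $E\to\infty$ and $E/k\to0$, then
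\begin{equation}\label{mesolaw}
n_k(E)\sim\Big(\frac k\pi\Big)^{d/2}\frac{(E/2)^{d'/2}}{(d'/2)!}\int_{\{a>0\}}\Theta\,d\sigma .
\end{equation}
There is a $C^\infty$ curve in $\C^2$ for which \eqref{mesolaw} is false.
\end{theorem}

For isotropic and co-isotropic $\Gamma$ one has $\Theta=1$, and $d'$ is the number so denoted in \cite{PU}. So the Weyl estimate of that paper persists down to eigenvalues of size $e^{-o(k)}$. In the isotropic case with $d<N$ this holds for analytic $\Gamma$ and may fail for smooth $\Gamma$.

\subsection{Corollaries and further results}

\subsubsection{The tail of the spectrum}
Let $d_m=\binom{m+N}N$ and $l_m=\sum_{|\gamma|\le m}|\gamma|$, where $\gamma\in\mathbb N^N$. The Fekete--Leja transfinite diameter of $K$ is
\[
\delta(K)=\lim_{m\to\infty}\Big(\max_{z_1,\dots,z_{d_m}\in K}\big|\det(z_i^\gamma)_{i\le d_m,\,|\gamma|\le m}\big|\Big)^{1/l_m}.
\]
The limit exists by Zaharjuta's theorem \cite{Za}. Let $\mathbb B$ be the closed unit ball of $\C^N$.

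\begin{theorem}\label{tail}
Let $\mu$ be admissible in $\C^N$, fix $k$, and put $m_j=(N!\,j)^{1/N}$. Then
\[
\lim_{j\to\infty}m_j\,\lambda_j^{1/m_j}=e\,k\,\Big(\frac{\delta(K)}{\delta(\mathbb B)}\Big)^2 .
\]
\end{theorem}

For $N=1$, $\delta$ is the logarithmic capacity and this is the formula of \cite{FP}. For $N\ge2$ we have not found it in the literature, even for Lebesgue measure on a general smooth domain.

\subsubsection{Schatten norms of small order}
In \cite{PU} the trace of $S_k^s$ is computed for fixed $s>0$. The opposite limit is uniform in $k$.

\begin{corollary}\label{schatten}
In case (I), as $s\to0$ and uniformly in $k\ge1$,
\[
\Tr S_k^s=\Big(1+O\big(s\log\tfrac1s\big)\Big)\Big(\frac k\pi\Big)^N\int_{\C^N}e^{-skg}\,dL .
\]
\end{corollary}

\subsubsection{Compact K\"ahler manifolds}
Let $X$ be a compact complex manifold of dimension $N$ with a Hermitian holomorphic line bundle. Write the metric locally as $e^{-\phi}$, and assume that $\frac i2\partial\bar\partial\phi$ is a K\"ahler form. For $k\in\mathbb N$ let $\B_k$ be the space of holomorphic sections of the $k$-th power of the bundle. In the definitions above take $Y=X$ and $p=N$, replace $|z|^2$ by $\phi$, and use the Riemannian distance.

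\begin{theorem}\label{compact}
Let $\mu$ be admissible in $X$ and let $t_0<\infty$ be arbitrary. Then the conclusions of Theorems \ref{main} and \ref{symbol} hold for $E_0\le E\le t_0k$.
\end{theorem}

\subsection{Examples}

\subsubsection{The circle and the disc}\label{circle}
Let $K$ be the unit circle in $\C$. By rotation invariance, the extremal function for a point $z$ with $|z|^2=m$ is $v(w)=|w|^2-m\log|w|^2+m\log m-m$. Hence
\[
g(z)=I(|z|^2),\qquad I(m)=m\log m-m+1 .
\]
The eigenvalues of $T_\sigma$ are proportional to the Poisson weights $e^{-k}k^j/j!$ \cite{PU}, and $I$ is the rate function of the Poisson law.

For the unit disc, $g=0$ inside and $g=I(|z|^2)$ outside. Take Lebesgue measure on the disc and $k=1$. Then $-\log\lambda_j=\log j!+O(1)=I(j+\frac12)+O(1)$, which gives
\[
F_1(E)-\log\det(1+e^ES_1)=E+O(V_1(E))\sim V_1(E)\log E .
\]
So the logarithm in \eqref{det} cannot be removed.

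\subsubsection{The Gaussian kernel on a manifold}
A closed real-analytic submanifold $\Gamma\subset\R^N$ is isotropic in $\C^N$. The non-zero eigenvalues of $T_\sigma$ are those of the kernel $(k/\pi)^Ne^{-k|x-y|^2/2}$ on $L^2(\Gamma)$. The right side of \eqref{mesolaw} is Weyl's term for the number of eigenvalues of the Laplacian $\Delta\ge0$ below $2kE$. Thus the normalized Gaussian kernel and the heat operator $e^{-\Delta/2k}$ have asymptotically equal counting functions down to $e^{-o(k)}$.

\bigskip
In \S2 we study $g$ and prove two inequalities for the logarithm of an operator. Theorems \ref{main} and \ref{symbol} and Corollary \ref{schatten} are proved in \S3. Theorems \ref{meso}, \ref{tail} and \ref{compact} are proved in \S\S4, 5 and 6. The appendix contains the proof of Proposition \ref{adm}.

The tools of \S2 come from K\"ahler geometry. The function $(t-g)_+$ is the initial speed of a Mabuchi geodesic, written in the Legendre dual form of Ross and Witt Nystr\"om \cite{RWN}. The upper bound is Berndtsson's maximum principle \cite{Be1,Be2} (see also \cite{DLR}), which Berman applied to Toeplitz determinants \cite{Ber}. The lower bound rests on the fact that Bergman geodesics are subgeodesics, as in \cite{PS}. Our point is that in Bargmann space both bounds hold with no error term. The only loss comes from comparing two norms on balls of radius $k^{-1/2}$, and it is a power of $E$ whatever the value of $k$.

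\section{Envelopes and covariant symbols}

From now on $\mu$ is admissible. The constants $c,C$ do not depend on $k$ or $E$.

\subsection{The envelopes}

\begin{lemma}\label{holder}
Let $v\in\V$ satisfy $v\ge t>0$ on $K$. For $x\in K$, $r\le r_0$ and $z\in Y\cap B(x,r)$,
\begin{equation}\label{hold1}
v(z)\ge t-r^2-C_0t\,(|z-x|/r)^\alpha .
\end{equation}
In particular, if $E\ge\max(1,kt)$ and $\rho=r_0k^{-1/2}(C_0E)^{-1/\alpha}$, then
\begin{equation}\label{hold2}
kv\ge kt-2\quad\text{on}\quad K_\rho=\{z\in Y\;;\ \dist(z,K)<\rho\}.
\end{equation}
\end{lemma}

\begin{proof}
Apply (A2) to the psh function $(|z-x|^2-v+t-r^2)/t$. For \eqref{hold2} take $r=r_0k^{-1/2}$.
\end{proof}

For $t\ge0$ define
\[
v_t=\inf\{v\in\V\;;\ v\ge t\text{ on }K\}.
\]
Constants belong to $\V$, so $0\le v_t\le t$.

\begin{lemma}\label{env}
We have $v_t\in\V$ and $v_t=t$ on $K$. Moreover
\begin{equation}\label{lip}
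v_s\le v_t\le v_s+t-s\qquad(s\le t),
\end{equation}
the set $\{g<t\}$ equals the open set $\{v_t>0\}$, and $g\ge\dist(\cdot,K)^2$.
\end{lemma}

\begin{proof}
The lower semicontinuous regularization of $v_t$ belongs to $\V$. By \eqref{hold1} it is at least $t-r^2$ on $K$ for every small $r$. So it is a competitor, and it equals $v_t$. The inequalities \eqref{lip} follow because $v_t$ is a competitor for $v_s$, and $v_s+t-s$ is one for $v_t$.

If $v_t(z)=0$ then $g(z)\ge t$. If $g(z)\ge t$ then $v_s(z)=0$ for all $s<t$, and $v_t(z)=0$ by \eqref{lip}. For the last claim take $v=|\cdot-z|^2$ in the definition of $g(z)$.
\end{proof}

\begin{lemma}\label{mono}
For $0<E\le E'\le4t_0k$,
\begin{equation}\label{doubling}
0<V_k(E)\le V_k(E')\le(E'/E)^p\,V_k(E).
\end{equation}
\end{lemma}

\begin{proof}
Only the last inequality needs proof. For bounded $v\in\V$ let $\MA(v)$ be the Bedford--Taylor Monge--Amp\`ere measure of $|z|^2-v$, normalized by $\MA(0)=dV$. We use three facts.
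\begin{itemize}
\item[(a)] $\MA(v_t)=0$ on the open set $\{v_t>0\}\setminus K$. This is the usual balayage argument on small balls \cite{GZ}.
\item[(b)] If $v\ge v'$, then $\MA(v')\ge\MA(v)$ on $\{v=v'\}$. This is Demailly's inequality for the maximum of two psh functions \cite{GZ}.
\item[(c)] $\MA(v)=dV$ on $\{v=0\}$. This is the theorem of Di Nezza and Trapani on contact sets \cite{DT}.
\end{itemize}
Fact (c) is stated in \cite{DT} on compact K\"ahler manifolds, but it is local. Indeed, the maximum of a bounded psh function on the ball $\{|w|<2\}\subset\C^p$ and a large multiple of $\log|w|$ extends to projective space, and it is unchanged near $0$.

For $t\le4t_0$ the function $v_t$ has compact support in $Y$. By Stokes' theorem, $\MA(v_t)$ and $dV$ give the same mass to a relatively compact neighborhood of that support. With (a) and (c) this yields
\[
\MA(v_t)(K)=\Vol\{g<t\}.
\]
Let $0<\theta<1$. Then $\theta v_t\ge v_{\theta t}$, with equality on $K$. Also $\MA(\theta v_t)\ge\theta^p\MA(v_t)$, since $|z|^2-\theta v_t=\theta(|z|^2-v_t)+(1-\theta)|z|^2$. Now (b) gives $\Vol\{g<\theta t\}\ge\theta^p\Vol\{g<t\}$.
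\end{proof}

\subsection{An upper bound for the logarithm}
Let $\cH$ be the space of $\psi=fe^{-k|z|^2/2}\in L^2(Y,dV)$ with $f$ holomorphic on $Y$. For a bounded function $b$ on $Y$, let $\TT[b]$ be the operator on $\cH$ with quadratic form $\int b|\psi|^2dV$. Fix $k_0\ge0$ such that, in holomorphic coordinates on $Y$, the density of $e^{-k_0|z|^2}dV$ is $e^{-\chi}$ with $\chi$ psh. This is possible because $Y$ has bounded Ricci curvature. In case (I) we have $\cH=\B_k$ and $\TT[b]=T_b$, and we take $k_0=0$.

We use the Ohsawa--Takegoshi theorem with optimal constant \cite{Bl,GuZ}, in the following form. Let $D\subset\C$ be a disc with center $\zeta_0$. Let $\Psi$ be a function on $D\times Y$ such that, locally, the density of $e^{-\Psi}dV$ is $e^{-\chi}$ with $\chi$ jointly psh. Then every holomorphic $f$ on $Y$ has a holomorphic extension $\hat f$ from $\{\zeta_0\}\times Y$ to $D\times Y$ with
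\begin{equation}\label{OT}
\frac1{|D|}\int_D\int_Y|\hat f|^2e^{-\Psi}\,dV\,dL(\zeta)\le\int_Y|f|^2e^{-\Psi(\zeta_0,\cdot)}\,dV .
\end{equation}

\begin{proposition}\label{upper}
Let $k\ge k_0$, $t>0$ and $H=\TT[e^{(k-k_0)v_t}]$. Then $\log H\le\TT[k(t-g)_+]$.
\end{proposition}

\begin{proof}
For $0\le s\le1$ put
\[
b_s=\min_{0\le\tau\le t}\big(v_\tau+s(t-\tau)\big),\qquad H_s=\TT[e^{(k-k_0)b_s}].
\]
Then $b_0=0$, and $b_1=v_t$ by \eqref{lip}. So $H_0=1$ and $H_1=H$. The choice $\tau=\min(g,t)$ shows that $0\le b_s\le s(t-g)_+$. Also $|b_s-b_{s'}|\le t|s-s'|$.

By \eqref{lip}, $|z|^2-b_{\re\zeta}(z)$ is a uniform limit of finite maxima of psh functions of $(\zeta,z)$. Hence it is psh, and \eqref{OT} applies to $\Psi=k|z|^2-(k-k_0)b_{\re\zeta}$.

Fix a unit vector $\xi\in\cH$. On the strip $0\le\re\zeta\le1$ define
\[
U(\zeta)=\log\sup_{\psi\ne0}\frac{|\ip{H^{\zeta/2}\psi}{\xi}|^2}{\ip{H_{\re\zeta}\psi}{\psi}} .
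\]
This function is bounded and continuous, and it vanishes on both boundary lines. We show that it is subharmonic, by the argument of \cite{GuZ}.

Let $D$ be a disc in the open strip, centered at $\zeta_0$. Let $\psi$ attain the supremum at $\zeta_0$, with denominator $1$. All the norms involved are equivalent, so \eqref{OT} gives a holomorphic map $\zeta\mapsto\psi_\zeta\in\cH$ with $\psi_{\zeta_0}=\psi$ such that $\ip{H_{\re\zeta}\psi_\zeta}{\psi_\zeta}$ has mean at most $1$ over $D$. The function $\ip{H^{\zeta/2}\psi_\zeta}{\xi}$ is holomorphic. The sub-mean inequality and Jensen's inequality give
\[
U(\zeta_0)\le\frac1{|D|}\int_D\Big(U(\zeta)+\log\ip{H_{\re\zeta}\psi_\zeta}{\psi_\zeta}\Big)dL\le\frac1{|D|}\int_DU\,dL .
\]

By the maximum principle on the strip, $U\le0$. Since $\xi$ is arbitrary,
\[
H^s\le H_s\le\TT[e^{sk(t-g)_+}]\qquad(0\le s\le1).
\]
Subtract the identity, divide by $s$ and let $s\to0$.
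\end{proof}

\subsection{A lower bound for the logarithm}
Let $e_z\in\B_k$ be the normalized coherent state at $z$, so that $|\psi(z)|^2=(k/\pi)^N|\ip\psi{e_z}|^2$. The covariant symbol of an operator $A$ is $\widetilde A(z)=\ip{Ae_z}{e_z}$.

\begin{proposition}\label{lower}
Let $A\ge1$ be a bounded operator on $\B_k$ with $\widetilde{A^{-1}}\le e^{-kt}$ on $K$. Then $\widetilde{\log A}\ge k(t-g)_+$ on $Y$.
\end{proposition}

\begin{proof}
With the usual choice of phase, $e^{k|z|^2/2}A^{-\bar\zeta/2}e_z$ is an antiholomorphic function of $(\zeta,z)$. The logarithm of its squared norm is
\[
k|z|^2+\log\widetilde{A^{-\re\zeta}}(z).
\]
This function is therefore psh, and it does not depend on $\operatorname{Im}\zeta$. Fix $z_0\in Y$ and put $\tau=\widetilde{\log A}(z_0)\ge0$ and
\[
v(z)=\frac1k\sup_{0<s<1}\Big(-\log\widetilde{A^{-s}}(z)-s\tau\Big).
\]
By Kiselman's minimum principle \cite{Ki}, $|z|^2-v$ is psh. Letting $s\to0$ we get $v\ge0$, so $v|_Y\in\V$. Letting $s\to1$ we get $v\ge t-\tau/k$ on $K$. Jensen's inequality gives $\widetilde{A^{-s}}(z_0)\ge e^{-s\tau}$, so $v(z_0)=0$. By the definition of $g$, we conclude that $g(z_0)\ge t-\tau/k$.
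\end{proof}

\section{Proof of the Weyl law}

We drop the index $k$ from $S_k$, $n_k$, $V_k$ and $F_k$. In case (II) we only consider $E\le4t_0k$. So $1/k=O(1/E)$, and $k$ is large when $E_0$ is.

For $\psi=fe^{-k|z|^2/2}$ and a point $x$ we use the holomorphic function
\[
f_x(z)=f(z)e^{-kz\cdot\bar x+k|x|^2/2},\qquad|f_x(z)|^2=|\psi(z)|^2e^{k|z-x|^2}.
\]
After decreasing $r_0$, we may assume that $Y$ is a graph over $T_xY$ in $B(x,r_0)$, with bounds uniform in $x\in K$. Cauchy's estimates and the sub-mean inequality then hold uniformly on these pieces of $Y$.

\subsection{Restriction to $Y$}
Let $\cR:\B_k\to\cH$ be the restriction map. Let $B(x)=\sup|\psi(x)|^2$, over unit vectors $\psi\in\cH$, be the Bergman density of $Y$. Then $\Tr\TT[b]=\int bB\,dV$.

\begin{lemma}\label{restr}
For large $k$,
\[
\|\cR\|^2\le(1+C/k)(k/\pi)^{N-p},\qquad B\le(1+C/k)(k/\pi)^p\ \text{ on }Y_0 .
\]
In case (I) both hold for all $k$, with $C=0$ and $Y_0=\C^N$.
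\end{lemma}

\begin{proof}
Case (I) is clear. In case (II) parametrize a tubular neighborhood of $Y$ by $y+\nu$, with $\nu$ normal to $Y$ at $y$ and $|\nu|<\epsilon$. Complex submanifolds are minimal, so the Jacobian is at least $1-C|\nu|^2$. Each normal space is complex. The sub-mean inequality for $f_y$ in that space gives
\[
\int_{|\nu|<\epsilon}|\psi(y+\nu)|^2(1-C|\nu|^2)\,dL(\nu)\ge(1-C/k)(\pi/k)^{N-p}|\psi(y)|^2 .
\]
Integrating over $Y$ proves the first bound.

For the second, write $Y$ near $x\in Y_0$ as a graph over $\{u\in T_xY\;;\ |u|<\epsilon\}$. Then $|z-x|^2\le|u|^2+C|u|^4$ and $dV\ge dL(u)$. The sub-mean inequality for $f_x$ gives $\|\psi\|_\cH^2\ge(1-C/k)(\pi/k)^p|\psi(x)|^2$.
\end{proof}

\subsection{Comparison of norms}
In the next two lemmas $\rho$ is the radius of Lemma \ref{holder}.

\begin{lemma}\label{BM}
For $E\ge2$ and $\psi\in\B_k$,
\[
(\pi/k)^N\max_K|\psi|^2\le CE^C\big(\ip{S\psi}\psi+e^{-E}\|\psi\|^2\big).
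\]
\end{lemma}

\begin{proof}
Normalize $\psi$ by $\|\psi\|^2+e^E\ip{S\psi}\psi=1$. Then $v=-k^{-1}\log\big((\pi/k)^N|\psi|^2\big)$ belongs to $\V$. Let $t=v(x)$ be its minimum on $K$. We must show that $e^{-kt}\le CE^Ce^{-E}$, so we may assume $kt\le E$.

By \eqref{hold2}, which is trivial if $t=0$, we have $|f_x|\le C|f_x(x)|$ on $Y\cap B(x,\rho)$. By Cauchy's estimates, $|f_x|\ge\frac12|f_x(x)|$ on $Y\cap B(x,c\rho)$. Now (A1) gives
\[
e^{-E}\ge\ip{S\psi}\psi\ge c\,k^{d/2-N}\rho^d|\psi(x)|^2\ge c\,E^{-d/\alpha}e^{-kt}. \qedhere
\]
\end{proof}

\begin{lemma}\label{carleson}
Let $E_0\le E\le4t_0k$, and let $H$ be the operator of Proposition \ref{upper} with $t=E/k$. Then
\[
e^ES\le CE^Ck^{p-N}\,\cR^*(H-1)\cR .
\]
\end{lemma}

\begin{proof}
For $x\in K$, the sub-mean inequality for $f_x$ gives
\[
|\psi(x)|^2\le C\rho^{-2p}\int_{Y\cap B(x,\rho)}|\psi|^2\,dV .
\]
Integrate with respect to $\mu$ and use (A1):
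\[
\ip{S\psi}\psi\le Ck^{d/2-N}\rho^{d-2p}\int_{K_\rho}|\psi|^2dV\le CE^Ck^{p-N}\int_{K_\rho}|\psi|^2dV .
\]
By \eqref{hold2}, $(k-k_0)v_t\ge E-2-k_0t$ on $K_\rho$. The number $k_0t$ is zero in case (I) and at most $4k_0t_0$ in case (II). So $e^{(k-k_0)v_t}-1$ is at least $ce^E$ on $K_\rho$. It is non-negative everywhere, and the lemma follows.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
Write $\Lambda(E)=\log\det(1+e^ES)$. Let $E_0\le E\le3t_0k$, and put $\ell=C_1\log E$ with $C_1$ a large constant.

\emph{Lower bound.} Let $A=1+e^ES$. Since $\widetilde{A^{-1}}(x)=\sup_\psi|\ip\psi{e_x}|^2/\ip{A\psi}\psi$, Lemma \ref{BM} shows that $\widetilde{A^{-1}}\le e^{-(E-\ell)}$ on $K$. By Proposition \ref{lower}, $\widetilde{\log A}\ge(E-\ell-kg)_+$ on $Y$. Therefore
\[
\|\cR\|^2\Lambda(E)\ge\Tr(\cR^*\cR\log A)=\Big(\frac k\pi\Big)^N\int_Y\widetilde{\log A}\,dV\ge\Big(\frac k\pi\Big)^{N-p}F(E-\ell).
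\]

\emph{Upper bound.} Apply Lemma \ref{carleson} with $E+\ell$ in place of $E$, and let $\cR_0=\cR/\|\cR\|$. With Lemma \ref{restr} we get
\begin{equation}\label{opineq}
e^ES\le\cR_0^*(H-1)\cR_0,\qquad t=(E+\ell)/k .
\end{equation}
Since $\cR_0$ is a contraction, the min-max principle and Proposition \ref{upper} give
\[
\Lambda(E)\le\Tr\log H\le\int_Y(E+\ell-kg)_+B\,dV .
\]
By Lemma \ref{env} the integrand is supported in $Y_0$.

With Lemma \ref{restr}, the two bounds become
\begin{equation}\label{sandwich}
(1-C/E)\,F(E-\ell)\le\Lambda(E)\le(1+C/E)\,F(E+\ell).
\end{equation}
We have $F(E)\le EV(E)$, and $|F(E\pm\ell)-F(E)|\le C\ell V(E)$ by \eqref{doubling}. This proves \eqref{det}, in fact for $E\le3t_0k$.

\emph{Counting.} Let $E\le t_0k$, with $E_0$ increased if necessary. Put
\[
\varepsilon=\sqrt{\log E/E},\qquad h=\varepsilon E,
\]
so that $\log E/h=\varepsilon$. By \eqref{doubling}, $V(E')=(1+O(\varepsilon))V(E)$ for $|E'-E|\le3h$. The function $\Lambda$ is convex, with
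\[
\Lambda'(E)=\sum_j\frac{e^E\lambda_j}{1+e^E\lambda_j}.
\]
We compare $\Lambda'$ with difference quotients of step $\pm h$ and use \eqref{det}. This gives
\begin{equation}\label{deriv}
\Lambda'(E')=(1+O(\varepsilon))V(E)\qquad\text{for }|E'-E|\le2h .
\end{equation}
Separating the eigenvalues above and below $e^{-E}$, we see that
\[
\Lambda'(E-h)-2e^{-h}\Lambda'(E)\le n(E)\le(1+e^{-h})\Lambda'(E+h).
\]
Together with \eqref{deriv} this proves \eqref{weyl}. \qed

\subsection{Proof of Theorem \ref{symbol}}
In case (I), $\cR_0$ is the identity. The logarithm is operator monotone, so \eqref{opineq} and Proposition \ref{upper} give
\[
\log(1+e^ES)\le T_{(E+\ell-kg)_+}.
\]
Also $T_{(E-kg)_+}\le T_{(E+\ell-kg)_+}$. In each of these inequalities the difference of the two sides is positive. Its trace is $O(V(E)\log E)$ by \eqref{det} and \eqref{doubling}. The first estimate follows.

For the second, let $P=\one_{(e^{-E},\infty)}(S)$ and
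\[
Q=h^{-1}\big(\log(1+e^{E+2h}S)-\log(1+e^{E+h}S)\big).
\]
Then $Q\ge(1-e^{-h})P$. By \eqref{deriv} and \eqref{weyl}, both $\Tr Q$ and $\Tr P$ equal $(1+O(\varepsilon))V(E)$. Hence $\|Q-P\|_1\le C\varepsilon V(E)$.

By the first estimate, $\|Q-T_b\|_1\le C\varepsilon V(E)$, where $b=h^{-1}\big((E+2h-kg)_+-(E+h-kg)_+\big)$. This function lies between $\one_{\{kg<E\}}$ and $\one_{\{kg<E+2h\}}$. So
\[
\|T_b-T_{\one_{\{kg<E\}}}\|_1\le V(E+2h)-V(E)\le C\varepsilon V(E). \qquad\qed
\]

\subsection{Proof of Corollary \ref{schatten}}
Let $Z=(k/\pi)^N\int e^{-skg}dL$. For $0<s<1$,
\[
\Tr S^s=\frac{s\sin\pi s}\pi\int_\R\Lambda(E)e^{-sE}dE,\qquad Z=s^2\int_0^\infty F(E)e^{-sE}dE,\qquad Z\ge e^{-1}V(1/s).
\]
By \eqref{doubling}, $V(E)\le V(1/s)\max(1,sE)^N$. So on $E\ge E_0$ the error in \eqref{det} contributes $O(s\log\frac1s)Z$.

Lemma \ref{carleson} with $E=E_0$ shows that $\|S\|\le C$. Hence $\Lambda(E)\le e^E\Tr S\le Ce^E\Lambda(E_0)\le Ce^EV(E_0)$. The range $E\le E_0$ therefore contributes $O(s^2)Z$ to each of the two integrals. \qed

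\section{Proof of the Szeg\H o law at intermediate scales}

Because Theorem \ref{main} is uniform, the behavior of $g$ near $K$ can be read off from the range of fixed $E$.

\subsection{The volume of the small sublevel sets}
Suppose first that $\Gamma$ is generic in $Y$, that $K\subset\Gamma$ is a compact domain with smooth boundary, and that $\mu=d\sigma|_K$. Then $q=d-p$ and $d'=2p-d$.

The trace formula of P\'erez-Esteva and Uribe \cite[Theorem 1.4]{PU} holds for any smooth $\Gamma$. It states that, for $a\in C_0^\infty(\Gamma)$ and $n=1,2,\dots$, the operator $S_k$ of the measure $a\,d\sigma$ satisfies
\[
\lim_{k\to\infty}k^{-d/2}\Tr S_k^n=(2\pi)^{-d/2}\int_\Gamma a^nM_n\,d\sigma,\qquad
M_n=2^{nd/2}n^{r-d/2}\prod_{\ell=1}^r\frac{2\beta_\ell}{(1+\beta_\ell)^n-(1-\beta_\ell)^n}.
\]
The trace is monotone in the measure, so the formula extends to $a=\one_K$.

As a function of real $n>0$, each factor of $M_n$ is the Laplace transform of a positive measure. For the factors in the product this is seen by expanding a geometric series. So there is a positive measure $\nu$ on $[-d,\infty)$ with
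\[
\int e^{-nE}d\nu(E)=(2\pi)^{-d/2}\int_KM_n\,d\sigma\qquad(n>0).
\]
The measures $k^{-d/2}\sum_j\lambda_j\delta_{\lambda_j}$ are supported in a fixed interval \cite[Theorem 1.3]{PU}, and their moments converge. Consequently, if $E$ is not an atom of $\nu$,
\begin{equation}\label{fixedE}
\lim_{k\to\infty}k^{-d/2}n_k(E)=\nu\big((-\infty,E)\big).
\end{equation}

Now let $n\to0$. A factor with $\beta_\ell=1$ tends to $2$. A factor with $\beta_\ell<1$ is asymptotic to $\beta_\ell/(n\artanh\beta_\ell)$, and it is at most $2+1/n$. So $n^{d'/2}M_n\to2^q\Theta$ boundedly. By Karamata's Tauberian theorem,
\begin{equation}\label{karamata}
\nu\big((-\infty,E)\big)\sim c_KE^{d'/2}\quad(E\to\infty),\qquad c_K=\frac{\pi^{-d/2}\,2^{-d'/2}}{(d'/2)!}\int_K\Theta\,d\sigma .
\end{equation}

Put $w(t)=\pi^{-p}t^{-d'/2}\Vol\{g<t\}$. Then
\[
V_k(E)=k^{d/2}E^{d'/2}\,w(E/k).
\]
Fix a large $E$ that is not an atom of $\nu$, and let $k\to\infty$ in \eqref{weyl}. By \eqref{fixedE}, the upper and lower limits of $w(t)$ as $t\to0$ are both of the form
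\[
E^{-d'/2}\,\nu\big((-\infty,E)\big)\big(1+O(\sqrt{\log E/E})\big).
\]
Letting $E\to\infty$ and using \eqref{karamata}, we obtain $w(t)\to c_K$. A second application of \eqref{weyl} proves \eqref{mesolaw} for $\mu=d\sigma|_K$.

\subsection{End of the proof of \eqref{mesolaw}}
Call $\Gamma\cap\overline{B(x,r)}$ a \emph{cell} if $x\in\Gamma$ and $r$ is sufficiently small, depending on $x$. A cell is a smooth compact domain in $\Gamma$.

The previous subsection applies to every finite union of cells cut out by disjoint closed balls. If $\Gamma$ is generic in $\C^N$, take $Y=\C^N$. If $\Gamma$ is real-analytic with $q$ constant, it is locally generic in a complex submanifold of dimension $d-q$, its intrinsic complexification \cite[Chapter I]{BER}. The intersections of these submanifolds with slightly larger disjoint open balls are Stein. Their union is a manifold $Y$ as in case (II).

Observe that the right side of \eqref{mesolaw} does not change asymptotically if $E$ is shifted by a constant.

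By Vitali's covering theorem there is such a union $K\subset\{a>0\}$ that fills $\{a>0\}$ up to arbitrarily small measure. Since $\mu\ge c\,d\sigma|_K$, the min-max principle gives the lower bound in \eqref{mesolaw}.

Next cover the support of $a$ by cells $K_1,\dots,K_M$ such that $\sum_i\int_{K_i}\Theta\,d\sigma$ is arbitrarily close to $\int_{\{a>0\}}\Theta\,d\sigma$. This is possible because the boundary of $\{a>0\}$ has measure zero. Then $\mu\le C\sum_id\sigma|_{K_i}$. By Weyl's inequality, $n_k(E)$ is at most the sum of the counting functions of the cells at $E+\log(CM)$. This gives the upper bound. \qed

\subsection{A smooth curve that violates the law}
Choose $\chi_j\in C_0^\infty(0,1)$ with disjoint supports, such that $\chi_j=1$ on an interval $I_j$. If $k_j\to\infty$ fast enough, the function
\[
u(x)=\sum_jk_j^{-3j}e^{ik_j^3x}\chi_j(x)
\]
is smooth. Let $\Gamma=\{(x,u(x))\;;\ x\in\R\}\subset\C^2$, and take $a\ge1$ over $[0,1]$. Formula \eqref{mesolaw} would give $n_k(E)=O(\sqrt{kE})$.

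Let $k=k_j$. By the Weyl estimate of \cite{PU} for a segment in $\C$, there is a subspace $\mathcal G$ of the Bargmann space in one variable such that
\[
\dim\mathcal G\ge c_j\sqrt k,\qquad\int_{I_j}|\psi|^2dx\ge\tfrac12\sqrt k\,\|\psi\|^2\quad(\psi\in\mathcal G).
\]
The constant $c_j>0$ depends only on $I_j$, once $k_j$ is large.

Let $M=\lfloor\log^3k\rfloor$, and let $\varphi_0,\dots,\varphi_{M-1}$ be the first normalized monomial states in the second variable. On $I_j$ we have $\varphi_l(u(x))=b_le^{ilk^3x}$, with constants $b_l\ge e^{-CjM\log k}$. On $[0,1]$ a state $\psi$ in one variable satisfies $|\psi|\le Ck^{1/2}\|\psi\|$ and $|\psi'|\le Ck^{3/2}\|\psi\|$. So for $l\ne l'$ an integration by parts gives
\[
\Big|\int_{I_j}e^{i(l-l')k^3x}\psi_l\overline{\psi_{l'}}\,dx\Big|\le Ck^{-1}\|\psi_l\|\,\|\psi_{l'}\| .
\]
For $\psi_0,\dots,\psi_{M-1}\in\mathcal G$ it follows that
\[
\int_\Gamma\Big|\sum_l\psi_l\otimes\varphi_l\Big|^2d\mu\ge\Big(\tfrac12\sqrt k-\frac{CM}k\Big)\sum_lb_l^2\|\psi_l\|^2 .
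\]
Hence $n_k(E)\ge c_jM\sqrt k$ for $E=C'jM\log k$. If $k_j$ grows fast enough, then $E\to\infty$, $E/k\to0$ and $n_k(E)/\sqrt{kE}\to\infty$. This completes the proof of Theorem \ref{meso}.

\section{Estimating the tail of the spectrum}

In this section $Y=\C^N$ and $k$ is fixed, and constants may depend on $k$. We first estimate products of eigenvalues. We then pass to single eigenvalues by means of Theorem \ref{main} and Lemma \ref{mono}.

Let $\cP_m\subset\B_k$ be the subspace given by the polynomials of degree at most $m$. Let $S^{(m)}$ be the compression of $S$ to $\cP_m$.

\subsection{Polynomial estimates}

\begin{lemma}\label{poly}
For large $m$ and $\psi=fe^{-k|z|^2/2}\in\cP_m$,
\[
\|\psi\|^2\le C^mm!\,\max_K|f|^2,\qquad\max_K|f|^2\le m^C\int|f|^2d\mu .
\]
In particular $S^{(m)}\ge C^{-m}/m!$.
\end{lemma}

\begin{proof}
Fix $x\in K$ and $\theta\in(0,1)$ with $C_0\theta^\alpha\le\frac12$. Suppose $|f|\le1$ on $K$, and let $M(r)=\sup_{B(x,r)}\log|f|$. The degree bound gives $M(r)\le M(r')+m\log(r/r')$ for $r\ge r'$. If $M(r_0)>0$, then (A2) gives $M(\theta r_0)\le\frac12M(r_0)$. Hence $M(r_0)\le2m\log(1/\theta)$, and $|f(z)|\le C^m(1+|z|)^m$. This proves the first inequality.

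For the second, use Lemma \ref{BM} with $E=2m\log m$. By the first inequality, the term $e^{-E}\|\psi\|^2$ can be absorbed into the left side.
\end{proof}

\begin{lemma}\label{product}
Put $\varkappa=k\,(\delta(K)/\delta(\mathbb B))^2$ and $E_j=-\log\lambda_j$. Then
\[
\sum_{j\le d_m}E_j=\sum_{j\le d_m}m_j\big(\log m_j-1-\log\varkappa\big)+o(m^{N+1}).
\]
\end{lemma}

\begin{proof}
We first show that the left side is $-\log\det S^{(m)}+o(m^{N+1})$. The min-max principle gives $\prod_{j\le d_m}\lambda_j\ge\det S^{(m)}$.

For the converse take $E=\log m!+Cm$, so that $e^ES^{(m)}\ge1$. Let $\varphi_\gamma$ be the normalized monomials. The inequalities of Fischer and Hadamard give
\[
\prod_{j\le d_m}\lambda_j\le e^{-Ed_m}\det(1+e^ES)\le2^{d_m}\det S^{(m)}\prod_{|\gamma|>m}\big(1+e^E\ip{S\varphi_\gamma}{\varphi_\gamma}\big).
\]
Since $K$ is bounded, $\ip{S\varphi_\gamma}{\varphi_\gamma}\le C^{|\gamma|}/|\gamma|!$ for $\gamma\ne0$. So for $|\gamma|=m+l$ we have $e^E\ip{S\varphi_\gamma}{\varphi_\gamma}\le e^{Cm}(C/m)^l$. There are $O(m^N/\log m)$ factors with $l\le C'm/\log m$, each with logarithm $O(m)$. If $C'$ is large, the product of the other factors is bounded. This proves the claim.

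Let $G_m$ be the Gram determinant of the monomials $z^\gamma$, $|\gamma|\le m$, in $L^2(e^{-k|z|^2}\mu)$. It is $1/d_m!$ times the integral over $K^{d_m}$ of $|\det(z_i^\gamma)|^2$. Applying Lemma \ref{poly} in each variable, we get
\[
\log G_m=2l_m\log\delta(K)+o(m^{N+1}).
\]
The same holds for Lebesgue measure on $\mathbb B$. There the monomials are orthogonal, with squared norms $\pi^N\gamma!/(|\gamma|+N)!$. Hence
\[
2l_m\log\delta(\mathbb B)=\sum_{|\gamma|\le m}\big(\log\gamma!-\log|\gamma|!\big)+o(m^{N+1}).
\]
Finally, $\log\det S^{(m)}=\log G_m+l_m\log k-\sum_{|\gamma|\le m}\log\gamma!+O(m^N)$. Combining the three formulas,
\[
-\log\det S^{(m)}=\sum_{|\gamma|\le m}\big(\log|\gamma|!-|\gamma|\log\varkappa\big)+o(m^{N+1}).
\]
In order of increasing length, the $j$-th multi-index has length $m_j+O(1)$. Stirling's formula finishes the proof.
\end{proof}

\subsection{End of the proof of Theorem \ref{tail}}
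By \eqref{doubling}, $V$ is continuous and
\[
\eta(E)=E\,\big(N!\,V(E)\big)^{-1/N}
\]
is non-decreasing. We have $n(E_j)<j\le n(E)$ for all $E>E_j$. So \eqref{weyl} gives
\[
V(E_j)=j\,\big(1+O(\sqrt{\log E_j/E_j})\big).
\]
Since $V(E)=O(E^N)$, it follows that $E_j\ge cm_j$. Lemma \ref{poly} gives $E_j\le Cm_j\log m_j$. Therefore
\begin{equation}\label{eta}
E_j/m_j=\eta(E_j)+O\big(m_j^{-1/2}\log^{3/2}m_j\big).
\end{equation}

Put $x_j=\eta(E_j)-\log m_j+1+\log\varkappa$. By Lemma \ref{product} and \eqref{eta}, $\sum_{j\le d_m}m_jx_j=o(m^{N+1})$. Fix $\epsilon>0$. By subtraction, the average of the $x_i$ with weights $m_i$ over the block $d_m<i\le d_{\lfloor(1+\epsilon)m\rfloor}$ tends to zero.

Let $d_{m-1}<j\le d_m$. Since $\eta$ is non-decreasing, $x_i\ge x_j-\log(1+\epsilon)-o(1)$ throughout this block. Hence $\limsup x_j\le\log(1+\epsilon)$. A block to the left of $j$ gives $\liminf x_j\ge-\log(1+\epsilon)$ in the same way. So $x_j\to0$, and by \eqref{eta} this is the assertion of the theorem. \qed

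\section{Compact K\"ahler manifolds}

We prove Theorem \ref{compact} by listing the changes to \S\S2 and 3. Here $\cH=\B_k$ and $\cR$ is the identity. The coherent states satisfy $|\psi(z)|^2=B(z)|\ip\psi{e_z}|^2$. The Bergman density satisfies \cite{Ze}
\begin{equation}\label{TCZ}
B=(k/\pi)^N\big(1+O(1/k)\big)\quad\text{in }C^2(X).
\end{equation}
This replaces Lemma \ref{restr}. As in case (II), $1/k=O(1/E)$.

\begin{enumerate}
\item Near $x\in K$ choose a holomorphic frame in which $|\phi(z)|\le C\dist(z,x)^2$. Use $\phi$ in place of $|z-x|^2$, and let $f_x$ be the coefficient of $\psi$ in this frame. Lemma \ref{holder} holds with $Cr^2$ in place of $r^2$, and with a constant in place of $2$. Lemmas \ref{env}, \ref{mono}, \ref{BM} and \ref{carleson} follow as before. In Lemma \ref{BM} one takes $v=-k^{-1}\log(|\psi|^2/\max B)$. The last assertion of Lemma \ref{env} is not needed, since $X$ is compact.

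\item The manifold $X$ is projective, and \eqref{OT} holds on $D\times X$ for sections of a line bundle \cite{GuZ}. So Proposition \ref{upper} is unchanged.

\item In the proof of Proposition \ref{lower}, the psh function is now $k\phi+\log B+\log\widetilde{A^{-\re\zeta}}$, in local frames. So $k\phi+\log B-kv$ is psh. By \eqref{TCZ}, $\phi-\log B$ is psh for large $k$. Hence $\frac k{k+1}v\in\V$, and we get $\widetilde{\log A}\ge kt-(k+1)g$. Therefore $\widetilde{\log A}\ge(kt-t-kg)_+$. The loss $t\le3t_0$ is absorbed in $\ell$.
\end{enumerate}
Since $\Tr\log A=\int\widetilde{\log A}\,B\,dV$, we obtain \eqref{sandwich} again. The remaining arguments apply without change. \qed

\appendix
\section{Generic submanifolds are admissible}

We prove Proposition \ref{adm}. Condition (A1) is clear. Estimates like (A2) for generic submanifolds are known; see \cite{SZ}. We need them uniformly in the radius, so we give a barrier proof. By working in finitely many charts, we may assume that $Y$ is open in $\C^p$. Let $u$ be as in (A2).

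\smallskip
\emph{Step 1. If $\Gamma\cap B(x,r)\subset K$ and $r$ is small, then $u\le\frac12$ on $B(x,cr)$.} This is trivial if $d=2p$. Otherwise rescale so that $x=0$ and $r=1$; the curvature of $\Gamma$ is then small. Since $\Gamma$ is generic, its normal spaces contain no complex line. So there is $\theta<1$ such that $|(J\nu)^\perp|^2\le\theta$ for every unit normal $\nu$, where $\perp$ denotes the normal component.

Let $\varrho=\dist(\cdot,\Gamma)$ and $\gamma=(1-\theta)/2$. On the open set $U=\{0<\varrho<\epsilon,\ |z|<\frac12\}$ consider
\[
b=(\varrho/\epsilon)^\gamma+4|z|^2 .
\]
Then $u\le b$ on $\partial U$. At a point of $U$ put $\nu=\nabla\varrho$. We have
\[
\Hess\varrho(\nu,\nu)=0,\qquad\Hess\varrho(J\nu,J\nu)=|(J\nu)^\perp|^2/\varrho+O(1).
\]
So at that point the Laplacian of $b$ along the complex line of direction $\nu$ is at most
\[
\gamma\epsilon^{-\gamma}\varrho^{\gamma-2}(\gamma-1+\theta+C\varrho)+16\le-c\,\epsilon^{-2}+16 .
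\]
This is negative if $\epsilon$ is small. Thus through each point of $U$ there is a complex line on which $u-b$ is strictly subharmonic near that point. It follows that $u-b$ has no local maximum in $U$. Hence $u\le b$ on $\overline U$, which proves the claim.

\smallskip
\emph{Step 2. Iteration.} Let $x\in K$ be arbitrary. Since $K$ has Lipschitz boundary, there is $x'\in K\cap B(x,r/8)$ with $\Gamma\cap B(x',cr)\subset K$. By Step 1, $u\le\frac12$ on $B(x',c'r)$, and we may take $c'\le\frac18$.

For $z\in B(x,r/4)$, the ball $B(z,r/2)$ lies in $B(x,r)$ and contains $B(x',c'r)$. The sub-mean inequality gives $u(z)\le1-c''$. Repeating the argument with $u/(1-c'')$ on $B(x,r/4)$, and so on, we find
\[
u\le(1-c'')^j\quad\text{on }B(x,4^{-j}r).
\]
This is (A2). \qed

\end{document}
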